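\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}_A}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tx}{\tilde{\mathbf{x}}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Hyperplanes without monotonicity]{A Khintchine--Groshev theorem for hyperplanes without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

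\begin{abstract}
We determine the hyperplanes of $\R^n$, $n\geq3$, on which the Khintchine--Groshev theorem holds for every approximating function, monotonic or not. They are those whose coefficient vector $A$ satisfies $\inf_{q\geq1}q^{n-1}\dist(qA,\Z^n)>0$. Outside a trivial family, this condition is necessary for each half of the theorem separately. For the convergence half we find the exact criterion for all affine subspaces. We also prove the divergence half for explicit classes of affine subspaces which include almost every subspace of dimension at least two.
\end{abstract}
\maketitle

\section{Introduction}

This paper removes the monotonicity assumption from the Khintchine--Groshev theorem on hyperplanes, and finds the exact Diophantine condition under which this can be done. We begin with notation. For $\x\in\R^d$ put $\tx=(1,\x)$. We write $\|\cdot\|$ for the supremum norm, and $|\cdot|$ for the Euclidean norm and for Lebesgue measure.

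Let $1\leq d\leq n-1$ and $m=n-d$. Up to a permutation of coordinates, every $d$-dimensional affine subspace of $\R^n$ has the form
\[
\M=\{(\x,\tx A):\x\in\R^d\},
\]
where $A$ is a real $(d+1)\times m$ matrix. Deleting the top row of $A$ gives the \emph{slope} $A'$ of $\M$. Hyperplanes correspond to $m=1$.

\begin{defn}
A real matrix $A$ is \emph{of type $\omega$} if there is $c>0$ such that $\|\mathbf a+A\rr\|\geq c\|\rr\|^{-\omega}$ for all integer vectors $\mathbf a$ and $\rr\neq0$.
\end{defn}

\begin{defn}
For $\psi:\N\to[0,\infty)$ and $\theta\in\R$, let $\Le(\M,\psi,\theta)$ be the set of $\y\in\M$ such that
\[
|p+\q\cdot\y+\theta|<\psi(\|\q\|)
\]
for infinitely many $(p,\q)\in\Z\times(\Z^n\setminus\{0\})$. We omit $\theta$ when it is zero.
\end{defn}

In the ambient space $\R^n$, the Khintchine--Groshev theorem says that the corresponding homogeneous set is null or of full measure according as
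\begin{equation}\label{sum}
\sum_{k=1}^\infty k^{n-1}\psi(k)
\end{equation}
converges or diverges. For $n\geq2$ this is true for \emph{every} $\psi$; see \cite{S} for $n\geq3$ and \cite{BV} for $n=2$. On nondegenerate manifolds the dichotomy was proved for monotonic $\psi$ in \cite{BKM,BBKM}. Monotonicity was removed from the convergence half by Beresnevich \cite{B} for the Veronese curve, and by Budarina and Dickinson \cite{BD} for nondegenerate curves.

On an affine subspace some Diophantine condition is needed. Building on Kleinbock's study of extremal subspaces \cite{K}, Ghosh proved the following.

\begin{thm}[\cite{G1}]\label{ghosh}
Let $\M$ be a hyperplane with $A$ of type $\omega$ for some $\omega<n$. If $\psi$ is non-increasing and \eqref{sum} converges, then $\Le(\M,\psi)$ is null in $\M$.
\end{thm}

The divergence counterpart is in \cite{G2}. Both halves were extended to arbitrary codimension in \cite{G3} and \cite{BGGV}, under conditions on Kleinbock's higher exponents of $A$. The paper \cite{BGGV} also treats inhomogeneous approximation and, for divergence, Hausdorff measures. All of these results on subspaces assume that $\psi$ is monotonic. Non-monotonic functions on subspaces have been studied for the convergence case of simultaneous approximation \cite{Hu,J}, but we know of no published result for the dual problem.

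Our main result is the following. Call a hyperplane \emph{trivial} if it has an equation $p+\q\cdot\y=0$ with $p\in\Z$ and $\q\in\{-1,0,1\}^n$.

\begin{thm}\label{main}
Let $n\geq3$ and let $\M$ be a non-trivial hyperplane of $\R^n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is of type $n-1$.
\item[(b)] $\Le(\M,\psi)$ is null in $\M$ for every $\psi:\N\to[0,\infty)$ for which \eqref{sum} converges.
\item[(c)] $\Le(\M,\psi)$ has full measure in $\M$ for every $\psi:\N\to[0,\infty)$ for which \eqref{sum} diverges.
\end{enumerate}
\end{thm}

On a trivial hyperplane $\Le(\M,\psi)=\M$ whenever $\psi$ has infinite support, so (c) holds while (a) and (b) fail. By Jarn\'ik's theorem, the vectors $A\in\R^n$ violating (a) form a set of Hausdorff dimension $1+1/n$. The implication (c)$\Rightarrow$(a) shows that good rational approximations to $A$ obstruct divergence as well as convergence.

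Theorem \ref{main} is largely a consequence of two results in arbitrary codimension. The first strengthens Theorem \ref{ghosh}. Here and below, $K$ always runs over powers of $2$.

\begin{thm}\label{conv}
Let $1\leq d\leq n-1$ and $\omega\geq n-1$. Then $A$ is of type $\omega$ if and only if $\Le(\M,\psi)$ is null in $\M$ for every $\psi:\N\to[0,\infty)$ such that
\begin{equation}\label{two}
\sum_k k^{n-1}\psi(k)<\infty\quad\text{and}\quad\sum_K K^\omega\max_{K\leq k<2K}\psi(k)<\infty.
\end{equation}
\end{thm}

For $\omega=n-1$ the second condition in \eqref{two} follows from the first. So (a) and (b) are equivalent for every affine subspace. For $\omega=n$ it follows from the first when $\psi$ is non-increasing. This recovers Theorem \ref{ghosh}, with the endpoint included, in any codimension and with no higher exponents; compare the question in \cite[\S2.1]{Hu}.

\begin{thm}\label{div}
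Let $2\leq d\leq n-1$, let $A$ be of type $n-1$, and let $\theta\in\R$. Assume one of the following:
\begin{enumerate}
\item[(i)] $d>n/2$;
\item[(ii)] $\M$ contains a rational point and $\theta=0$;
\item[(iii)] the slope $A'$ is of type $n-2$.
\end{enumerate}
Then $\Le(\M,\psi,\theta)$ has full measure in $\M$ for every $\psi:\N\to[0,\infty)$ for which \eqref{sum} diverges.
\end{thm}

Condition (iii) already implies that $A$ is of type $n-1$. It holds for almost every slope, since $m/d<n-2$. There is also a Hausdorff measure version.

\begin{cor}\label{haus}
Let $\M$ satisfy the hypotheses of Theorem \ref{div} with $\theta=0$, and let $0<\sigma<1$. For every $\psi:\N\to[0,\infty)$, the measure $\mathcal H^{d-1+\sigma}(\Le(\M,\psi))$ is $0$ or $\infty$ according as $\sum_k k^n(\psi(k)/k)^\sigma$ converges or diverges.
\end{cor}

We do not use quantitative non-divergence. Since $\psi$ may be supported on a sparse set, each height $\|\q\|=k$ has to be treated individually. For convergence, successive minima suffice. For divergence, the difficulty is that two different integer forms can have almost proportional restrictions to $\M$. We count such pairs by approximating the ratio by a rational number. Related pair correlation problems, for a fixed affine lattice, are treated by other methods in \cite{KM}.

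Section \ref{red} reduces the sufficiency statements to three claims, which are proved in Sections \ref{sec1}--\ref{sec3}. Section \ref{nec} proves the necessity statements, and Section \ref{sech} proves Corollary \ref{haus}. The cases that remain open are listed in Section \ref{end}.

\section{Reduction to Borel--Cantelli}\label{red}

For $v=(p,\q)\in\R^{n+1}$, with coordinates numbered from $0$ to $n$, put $\rr=(q_{d+1},\dots,q_n)^t$ and
\[
\pi v=(p,q_1,\dots,q_d)^t+A\rr,\qquad \nabla\q=(q_1,\dots,q_d)^t+A'\rr .
\]
Let $\bar v=\pi v+\theta\ee_0$. Its coordinates $\bar v_1,\dots,\bar v_d$ are those of $\nabla\q$, and
\[
p+\q\cdot(\x,\tx A)+\theta=\tx\cdot\bar v.
\]
The kernel of $\pi$ has dimension $m$. If $A$ is of type $\omega$, then $|\pi v|\gg\|v\|^{-\omega}$ for all nonzero $v\in\Z^{n+1}$.

Fix an axis-parallel cube $B\subset\R^d$ of side $b$. Implied constants may depend on $A,\omega,\theta$ and $B$. Put
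\[
S_v=\{\x\in B:|\tx\cdot\bar v|<\psi(\|\q\|)\}.
\]
If $S_v\neq\emptyset$ and $\psi\leq1$, then $\|v\|\ll\|\q\|$. For $\bb,\bb'\in\R^{d+1}$ we have
\begin{align}
|\{\x\in B:|\tx\cdot\bb|<\ep\}|&\ll \ep/|\bb|,\label{strip}\\
|\{\x\in B:|\tx\cdot\bb|<\ep,\ |\tx\cdot\bb'|<\ep'\}|&\ll\ep\ep'/|\bb\wedge\bb'|.\label{strips}
\end{align}
Indeed, if $E$ is one of these sets, then $\{\tau\tx:1\leq\tau\leq2,\ \x\in E\}$ has volume $\asymp|E|$, and it lies in the intersection of a fixed ball with one or two slabs.

\subsection*{Convergence}
Fix $C\geq1$ and let $U_k=\{v\in\Z^{n+1}:\|\q\|=k,\ \|v\|\leq Ck\}$.

\begin{claim}\label{cl1}
Let $A$ be of type $\omega\geq n-1$. Then
\begin{equation}\label{large}
\sum_{v\in U_k,\ |\pi v|\geq1}|\pi v|^{-1}\ll k^{n-1}.
\end{equation}
If $\omega=n-1$, the restriction $|\pi v|\geq1$ may be dropped. If $\omega>n-1$, then
\begin{equation}\label{small}
\sum_{K\leq k<2K}\ \sum_{v\in U_k,\ |\pi v|<1}|\pi v|^{-1}\ll K^\omega.
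\end{equation}
\end{claim}

Take $\theta=0$. By \eqref{two}, \eqref{strip} and the claim, $\sum_v|S_v|<\infty$. The Borel--Cantelli lemma gives the ``only if'' part of Theorem \ref{conv}.

\subsection*{Divergence}
Assume the hypotheses of Theorem \ref{div}, and fix one of the cases (i)--(iii) that applies. Let
\[
\cQ_k^0=\{\q\in\Z^n:\|\q\|=q_n=k,\ |(\nabla\q)_1|\geq k/4\}.
\]
Varying $q_1$ shows that $\#\cQ_k^0\asymp k^{n-1}$. In cases (i) and (ii) put $\cQ_k=\cQ_k^0$. In case (iii) we use the subsets given by the next lemma, which is proved in Section \ref{sec1}.

\begin{lemma}\label{good}
Let $d\geq2$ and let $A'$ be of type $n-2$. There is $c>0$ such that, for all large $k$, some set $\cQ_k\subset\cQ_k^0$ with $\#\cQ_k\geq ck^{n-1}$ has the following property. For each $\q\in\cQ_k$ there is $\eta\in\R^d$ with $|\eta|\leq1/c$, $\eta\cdot\nabla\q=0$, and
\[
|\eta\cdot\nabla\uu|\geq c\|\uu\|^{1-n}\quad\text{for all }\uu\in\Z^{n-1}\times\{0\}\text{ with }0<\|\uu\|\leq ck.
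\]
\end{lemma}

By decreasing $\psi$ on each dyadic block, we may assume that \eqref{sum} still diverges and that
\begin{equation}\label{norm}
\sum_{K\leq k<2K}k^{n-1}\psi(k)\leq1\quad\text{for all }K.
\end{equation}
We only use heights $k\geq k_0$, where $k_0$ is any sufficiently large number. Let $V_k$ be the set of integer vectors $v=(p,\q)$ with $\q\in\cQ_k$ and $S_v\neq\emptyset$. Thus
\[
\|v\|\asymp|\bar v|\asymp|\bar v_1|\asymp k\qquad(v\in V_k).
\]
In case (ii), fix a rational point $\y^*\in\M$, put $L(v)=p+\q\cdot\y^*$, and discard from $V_k$ the vectors with $|L(v)|<bk/100$.

Let $\q\in\cQ_k$. As a function of $x_1$, the number of $p$ with $|\tx\cdot\bar v|<\psi(k)$ has period at most $4/k$ and mean $2\psi(k)$. Hence $\sum_p|S_v|\geq\frac32\psi(k)|B|$. In case (ii) we discarded at most $bk/50+1$ values of $p$, each with $|S_v|\leq8\psi(k)b^{d-1}/k$. So if
\[
F_N=\sum_{k_0\leq k\leq N}\sum_{v\in V_k}1_{S_v},\qquad \Sigma_N=\sum_{k_0\leq k\leq N}\psi(k)\,\#\cQ_k,
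\]
then in all cases $\int F_N\geq|B|\Sigma_N$, and $\Sigma_N\to\infty$.

For the second moment, consider pairs $v=(p,\q)\in V_k$ and $w=(p',\q')\in V_l$ with $k\leq l$. Call the pair \emph{aligned} if $\dist(\nabla\q',\R\nabla\q)<1/b$. This depends only on $\q$ and $\q'$. If they are not aligned, then
\begin{equation}\label{indep}
\sum_{p,p'}|S_v\cap S_w|\leq16d^{d/2}\psi(k)\psi(l)|B|.
\end{equation}
To see this, enclose $B$ in a cube of side $b\sqrt d$ whose first axis is parallel to $\nabla\q$ and whose first two axes span a plane containing $\nabla\q'$. Integrate along the second axis and then along the first. Each time we integrate a function of period at most $b$, with mean $2\psi(l)$ and $2\psi(k)$ respectively.

For aligned pairs we use
\[
\Delta(v,w)=\dist(\bar v,\R\bar w)=\frac{|\bar v\wedge\bar w|}{|\bar w|},\qquad
\mu(v,w)=\min\Big(1,\frac{\psi(k)}{\Delta(v,w)}\Big).
\]
A minimum of this kind is read as $1$ when the denominator vanishes. By \eqref{strip} and \eqref{strips},
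\begin{equation}\label{overlap}
|S_v\cap S_w|\ll\mu(v,w)\,\psi(l)/l.
\end{equation}
In the next two claims $l$ is fixed, and the pairs range over $V_k\times V_l$ for all $k_0\leq k\leq l$.

\begin{claim}\label{cl2}
The sum of $\mu(v,w)$ over aligned pairs with $\Delta(v,w)>1/l$ is $O(l^n)$.
\end{claim}

\begin{claim}\label{cl3}
The sum of $\mu(v,w)$ over pairs with $\Delta(v,w)\leq1/l$ is $O(l^n)$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{div}, given the claims]
By \eqref{indep} and \eqref{overlap},
\[
\int F_N^2\leq16d^{d/2}|B|\Sigma_N^2+O(\Sigma_N).
\]
Apply Cauchy--Schwarz and let $N\to\infty$. The union of the sets $S_v$ with $v\in V_k$, $k\geq k_0$, then has measure at least $|B|/(16d^{d/2})$. This holds for all large $k_0$. Hence the set of $\x$ having infinitely many solutions with $\q\in\bigcup_k\cQ_k^0$ fills a fixed positive proportion of every cube. By the Lebesgue density theorem it has full measure.
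\end{proof}

\section{Establishing Claim \ref{cl1} and Lemma \ref{good}}\label{sec1}

Both rest on a lattice point count, which will be used again in Section \ref{sec3}.

\begin{lemma}\label{count}
Let $\phi$ be a fixed linear map from $\R^\nu$ to a Euclidean space, with kernel of dimension $e$. Suppose that $|\phi v|\gg\|v\|^{-\omega}$ for all nonzero $v\in\Z^\nu$, where $\omega>0$. The following hold uniformly in $Q\geq1$ and in the vector $\bb$.
\begin{enumerate}
\item Let $e\leq j<\nu$ and $0<\rho\ll Q$. The number of $v\in\Z^\nu$ with $\|v\|\ll Q$ and $|\phi v+\bb|\leq\rho$ is
\[
\ll1+(\rho Q^\omega)^{j/(\omega+1)}+Q^e(\rho^{j+1-e}+\rho^{\nu-e}).
\]
\item Let $\nu-e\geq2$, $\omega>\nu-2$ and $0<\rho_0\leq\rho_1\ll Q$. The sum of $|\phi v+\bb|^{-1}$ over $v\in\Z^\nu$ with $\|v\|\ll Q$ and $\rho_0\leq|\phi v+\bb|\leq\rho_1$ is
\[
\ll\rho_0^{-1}\big(1+(\rho_0Q^\omega)^{(\nu-1)/(\omega+1)}\big)+Q^e\rho_1^{\nu-e-1}.
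\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subtracting one solution from the others and adjusting constants, we may assume that $\bb=0$, that $\rho\leq Q$, and that we count integer points in the body $\{\|v\|\leq Q,\ |\phi v|\leq\rho\}$. Let $\lambda_1\leq\dots\leq\lambda_\nu$ be its successive minima. By the standard bound (see e.g.\ \cite{He}), the count is
\[
\ll\prod_{i=1}^\nu(1+\lambda_i^{-1})\ll\max_{0\leq i\leq\nu}(\lambda_1\cdots\lambda_i)^{-1}.
\]
The hypothesis gives $\lambda_1\rho\gg(\lambda_1Q)^{-\omega}$, that is, $\lambda_1^{-1}\ll(\rho Q^\omega)^{1/(\omega+1)}$. This handles the terms with $i\leq j$.

For $i>j$, let $v_1,\dots,v_i$ be independent integer vectors realizing the minima. In coordinates adapted to $\ker\phi$, the vector $v_h$ has $e$ coordinates of size $O(\lambda_hQ)$, and the others have size $O(\lambda_h\rho)$. Therefore
\[
1\leq|v_1\wedge\dots\wedge v_i|\ll\lambda_1\cdots\lambda_i\,Q^e\rho^{i-e},
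\]
which handles the remaining terms.

(2) Take $j=\nu-1$ in (1), divide by $\rho$, and sum over $\rho=2^i\rho_0\leq2\rho_1$. The first two terms decrease geometrically and the last increases geometrically.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl1}]
As is customary for non-monotonic functions (compare \cite{B,BD}), we fix the coordinate which realizes the height. By the symmetry $v\mapsto-v$, it is enough to treat the vectors with $q_i=k$ for a given $i$.

If $\ker\pi\subset\{q_i=0\}$, then $q_i$ is a linear function of $\pi v$. So $|\pi v|\gg k$, and the $O(k^n)$ vectors in question contribute $O(k^{n-1})$. Otherwise, apply Lemma \ref{count}(2) to the restriction of $\pi$ to $\{q_i=0\}$, with $\nu=n$, $e=m-1$, $\bb=k\pi\ee_i$, $Q=k$ and $\rho_1\asymp k$. The choice $\rho_0=1$ gives \eqref{large}. If $\omega=n-1$, a suitable $\rho_0\asymp k^{1-n}$ includes every vector and gives the same bound.

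If $\omega>n-1$, apply Lemma \ref{count}(2) to $\pi$ itself, with $\nu=n+1$, $e=m$, $Q=K$, $\rho_0\asymp K^{-\omega}$ and $\rho_1=1$. The result is $O(K^\omega+K^m)=O(K^\omega)$, which is \eqref{small}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{good}]
We adapt the usual construction of regular systems, as in \cite{BBKM}. Choose a sign so that $\mathbf g(\zeta)=\pm\frac12\ee_1+\zeta\ee_2+\ee_n\in\R^n$ satisfies $|(\nabla\mathbf g(\zeta))_1|\geq\frac12$; this coordinate does not depend on $\zeta$. Let $\Omega\subset\R^d$ be a small ball about a vector which is orthogonal to $\nabla\mathbf g(0)$ and has second coordinate $1$. Then each $\eta\in\Omega$ is orthogonal to $\nabla\mathbf g(\zeta)$ for some $|\zeta|\leq\frac12$.

Identify $\R^{n-1}$ with $\R^{n-1}\times\{0\}$. Lemma \ref{count}(2), applied to $\nabla$ with $\nu=n-1$, $e=m-1$ and $\omega=n-2$, gives
\[
\sum_{\uu\in\Z^{n-1},\ 0<\|\uu\|\leq Q}|\nabla\uu|^{-1}\ll Q^{n-2}.
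\]
By dyadic summation, the sum of $(Q^{2-n}+\|\uu\|^{1-n})/|\nabla\uu|$ over the same range is $O(1)$. Hence there is $\kappa\in(0,1)$, independent of $Q$, such that the set $\Omega_Q$ of $\eta\in\Omega$ satisfying
\begin{equation}\label{eta}
|\eta\cdot\nabla\uu|\geq\kappa(Q^{2-n}+\|\uu\|^{1-n})\qquad(\uu\in\Z^{n-1},\ 0<\|\uu\|\leq Q)
\end{equation}
has measure at least $|\Omega|/2$.

For $\eta\in\Omega_Q$, the body
\[
\mathcal C=\{\uu\in\R^{n-1}:\|\uu\|\leq Q,\ |\eta\cdot\nabla\uu|\leq Q^{2-n}\}
\]
has volume $\gg1$ and first minimum at least $\kappa$. By Minkowski's second theorem its last minimum is bounded. So there is $C_1$, independent of $Q$ and $\eta$, such that every translate of $C_1\mathcal C$ contains an integer point. Take $Q=\ep k$ and centre the translate at $k\mathbf g(\zeta)$. We obtain $\q\in\Z^n$ with
\[
q_n=k,\qquad\|\q-k\mathbf g(\zeta)\|\leq C_1\ep k,\qquad|\eta\cdot\nabla\q|\leq C_1Q^{2-n}.
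\]
For a small fixed $\ep$ this forces $\q\in\cQ^0_k$. Let $\cQ_k$ be the set of all $\q$ so obtained. The $\eta$ giving rise to one $\q$ lie in a set of measure $O(k^{1-n})$, so $\#\cQ_k\gg k^{n-1}$.

Finally, moving $\eta$ by $O(Q^{2-n}/k)$ makes it orthogonal to $\nabla\q$. If $c\leq\ep$ is small and $\|\uu\|\leq ck$, this changes $\eta\cdot\nabla\uu$ by at most $\kappa Q^{2-n}$. The lemma now follows from \eqref{eta}.
\end{proof}

\section{Establishing Claim \ref{cl2}}\label{sec2}

Fix $v\in V_k$. There are $O(l^{m-1})$ choices for the last $m$ coordinates of $\q'\in\cQ_l$. Once they are chosen, $\nabla\q'$ runs over a translate of $\Z^d$, and alignment confines it to a tube of bounded radius and length $O(l)$. So $O(l^m)$ vectors $\q'$ are aligned with $\q$.

Fix such a $\q'$. We have $\Delta(v,w)\gg|\bar v_1\bar w_0-\bar v_0\bar w_1|/l$. As $p'$ runs over its $O(l)$ values, $\bar v_1\bar w_0-\bar v_0\bar w_1$ runs over terms of an arithmetic progression with step at least $k/4$. Using $\Delta>1/l$ for the two terms nearest to zero, we get
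\[
\sum_{p':\ \Delta(v,w)>1/l}\Delta(v,w)^{-1}\ll l+\frac lk\log l.
\]
Since $\#V_k\ll k^n$, it follows from \eqref{norm} that the sum in the claim is
\[
\ll l^{m+1}\sum_{k\leq l}k^{n-1}\psi(k)(k+\log l)\ll l^{m+2}.
\]
This is at most $l^n$ because $d\geq2$.\qed

\section{Establishing Claim \ref{cl3}}\label{sec3}

All pairs in this section satisfy $\Delta=\Delta(v,w)\leq1/l$.

\subsection*{Step 1. Approximating the ratio}
To each pair we attach coprime integers $s,t$ such that
\begin{equation}\label{st}
1\leq t\ll l,\qquad0<|s|\ll tk/l,\qquad \hat z:=t\bar v-s\bar w=O(1).
\end{equation}

In cases (i) and (iii) put $\lambda=\bar v_1/\bar w_1$. Then $|\lambda|\asymp k/l$ and $|\bar v-\lambda\bar w|\ll|\bar v\wedge\bar w|/l\ll\Delta$. By Dirichlet's theorem there are coprime $s,t$ with $1\leq t\leq l$ and $|t\lambda-s|\leq1/l$. We choose them to depend only on $\q$ and $\q'$. Then
\[
\hat z=t(\bar v-\lambda\bar w)+(t\lambda-s)\bar w=O(1).
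\]
If $s=0$, then $|\hat z|\geq k/4$, which is impossible for large $k_0$. So $1\leq|s|\leq2t|\lambda|$, and \eqref{st} holds.

In case (ii), $L(v)$ is a fixed linear function of $\bar v$. Its values are rationals with a fixed denominator, and $|L(v)|\asymp k$, $|L(w)|\asymp l$. Write $\lambda=L(v)/L(w)=s/t$ in lowest terms. Again $|\bar v-\lambda\bar w|\ll\Delta$, so \eqref{st} holds, and moreover
\begin{equation}\label{rat}
|\hat z|\ll t\Delta.
\end{equation}

In all cases put $z=tv-sw\in\Z^{n+1}$. Then
\begin{equation}\label{z}
\|z\|\ll tk,\qquad z_n=tk-sl,\qquad\hat z=\pi z+(t-s)\theta\ee_0.
\end{equation}
Thus the triple $(s,t,z)$ determines $k$ and $\hat z$. It also determines $w$ modulo $t$, because $s$ and $t$ are coprime, and then $w$ determines $v$.

In cases (i) and (iii), call a pair \emph{singular} if $\hat z\neq0$ and $\dist(\bar w,\R\hat z)\leq t$. All other pairs, and all pairs in case (ii), are called \emph{regular}.

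\subsection*{Step 2. Pairs with a given triple}
We show that, for given $(s,t,z)$,
\begin{align}
\sum_{\text{regular pairs}}\mu(v,w)&\ll(l/t)^n\min\big(1,t\psi(k)/|\hat z|\big),\label{reg}\\
\#\{\text{singular pairs}\}&\ll(l/t)^m.\label{sing}
\end{align}
There are $O((l/t)^{m-1})$ choices for the last $m$ coordinates of $w$. Once they are chosen, $\bar w/t$ runs over a translate of $\Z^{d+1}$ inside a ball of radius $O(l/t)$. So there are $O((l/t)^n)$ pairs in all. This proves \eqref{reg} when $\hat z=0$, and by \eqref{rat} also in case (ii).

In the remaining cases, for $R\geq1$, at most $O(R^dl/t)$ of the points $\bar w/t$ lie within distance $R$ of the line $\R\hat z$. Taking $R=1$ gives \eqref{sing}. Since $d\geq2$, the sum of $1/\dist(\bar w/t,\R\hat z)$ over the points at distance greater than $1$ is $O((l/t)^d)$. Finally,
\[
\Delta=\frac{|\hat z\wedge\bar w|}{t|\bar w|}\gg\frac{|\hat z|}{l}\,\dist(\bar w/t,\R\hat z).
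\]
So the sum of $\psi(k)/\Delta$ over the regular pairs is $O\big((l/t)^{n-1}\,l\psi(k)/|\hat z|\big)$, and \eqref{reg} follows.

\subsection*{Step 3. The regular pairs}
Fix $s,t$ and a block $K\leq k<2K$. Let
\[
G=\sum_z\min\big(1,t\psi(k)/|\hat z|\big),
\]
where the sum is over the vectors $z$ that occur, and $k$ is determined by \eqref{z}. Put $T(\rho)=(\rho(tK)^{n-1})^{1/n}$. Apply Lemma \ref{count}(1) with $\omega=n-1$, $Q=tK$ and $j=e$, first to $\pi$ and then to its restriction to $\{z_n=0\}$. This gives
\begin{align}
\#\{z:|\hat z|\leq\rho\}&\ll1+T(\rho)^m+(tK)^m\rho,\label{all}\\
\#\{z:|\hat z|\leq\rho,\ k\text{ given}\}&\ll1+T(\rho)^{m-1}+(tK)^{m-1}\rho.\label{one}
\end{align}
The lemma gives these bounds for $\rho\ll1$. They then hold for every $\rho>0$, because $\hat z=O(1)$ for all the $z$ that occur.

We split $G$ at $\rho_*=t^{1/2}K^{1-n}$, where $T(\rho_*)=t^{1-1/(2n)}$. By \eqref{all}, the terms with $|\hat z|\leq\rho_*$ contribute
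\[
\ll t^{m-1/(2n)}+t^{m+1/2}K^{1-d}.
\]
For the other terms, $|\hat z|$ lies in one of $O(\log2K)$ dyadic ranges. By \eqref{one} and \eqref{norm} they contribute
\[
\ll t\sum_{K\leq k<2K}\psi(k)\Big(\frac{t^{m-1}}{\rho_*}+(tK)^{m-1}\log2K\Big)
\leq t^{m-1/2}+t^mK^{-d}\log2K.
\]
As $d\geq2$, we conclude that
\[
G\ll t^{m-1/(2n)}+t^{m+1/2}/K.
\]
By \eqref{st}, each $t$ comes with $O(tK/l)$ values of $s$; here we use $s\neq0$. By \eqref{reg}, the total contribution of the regular pairs is therefore
\begin{align*}
&\ll\sum_{K\leq l}\sum_{t\ll l}\frac{tK}l\Big(\frac lt\Big)^n\Big(t^{m-1/(2n)}+\frac{t^{m+1/2}}K\Big)\\
&=l^{n-1}\sum_{K\leq l}\sum_{t\ll l}\big(Kt^{1-d-1/(2n)}+t^{3/2-d}\big)
\ll l^{n-1}\sum_{K\leq l}(K+l^{1/2})\ll l^n.
\end{align*}
This proves the claim in case (ii).

\subsection*{Step 4. The singular pairs in case (i)}
Given $s,t,K$, there are at most $K$ values of $z_n$, and $O(tK)$ values of each of $z_{d+1},\dots,z_{n-1}$. Since $\hat z=O(1)$, there are then $O(1)$ choices for the other coordinates of $z$. By \eqref{sing}, the number of singular pairs is
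\[
\ll\sum_{K\leq l}\sum_{t\leq l}\frac{tK}l\cdot K(tK)^{m-1}\Big(\frac lt\Big)^m=\sum_{K\leq l}K^{m+1}l^m\ll l^{2m+1}.
\]
The hypothesis $d>n/2$ says exactly that $2m+1\leq n$. Since $\mu\leq1$, the claim follows.

\subsection*{Step 5. The singular pairs in case (iii)}
We first show that given $\q$ and $\q'$ belong to $O(1)$ singular pairs. They determine $s$, $t$ and all coordinates of $z$ except $z_0$. That coordinate takes $O(1)$ values, because $\hat z=O(1)$. Suppose that $(v,w)$ and $(v^*,w^*)$ are singular pairs with the same $\q$, $\q'$ and $z$. Then $\bar w^*=\bar w+jt\ee_0$ for an integer $j$. Both vectors have length $O(l)$ and lie within distance $t$ of the line $\R\hat z$. Hence
\[
|j|tl/4\leq|\bar w\wedge\bar w^*|\ll tl,
\]
so $j=O(1)$, as required.

Now fix $\q'\in\cQ_l$ and let $\eta$ be the vector attached to it by Lemma \ref{good}. Then
\[
\Delta(v,w)\geq\dist(\nabla\q,\R\nabla\q')\gg|\eta\cdot\nabla\q|.
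\]
For $k\leq l$, split $\cQ_k$ into $O(1)$ parts of diameter at most $ck$. By Lemma \ref{good}, on each part the numbers $\eta\cdot\nabla\q$ are separated by gaps $\gg k^{1-n}$. Hence
\[
\sum_{\q\in\cQ_k}\min\Big(1,\frac{\psi(k)}{|\eta\cdot\nabla\q|}\Big)\ll1+k^{n-1}\psi(k)\log k.
\]
By \eqref{norm}, the sum of this over $k\leq l$ is $O(l)$. There are $O(l^{n-1})$ choices of $\q'$, so the singular pairs contribute $O(l^n)$. This completes the proof of Claim \ref{cl3}, and with it the proof of Theorem \ref{div}.\qed

\section{Necessity of the Diophantine condition}\label{nec}

\begin{proof}[End of the proof of Theorem \ref{conv}]
Suppose that $A$ is not of type $\omega$. Note that $\|v\|\ll\|\rr\|$ for integer vectors with $|\pi v|<1$. So there are integer vectors $v_j=(p_j,\q_j)$ with $k_j=\|\q_j\|$ strictly increasing and $|\pi v_j|\leq4^{-j}k_j^{-\omega}$. (If $\pi$ vanishes at a nonzero integer vector, take its multiples.) Put $\psi(k_j)=2^{-j}k_j^{-\omega}$, and $\psi=0$ elsewhere. Then \eqref{two} holds, and $\Le(\M,\psi)=\M$.
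\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{conv} gives (a)$\Leftrightarrow$(b), and Theorem \ref{div}(i) gives (a)$\Rightarrow$(c). Assuming that (a) fails, we construct a function violating (c). As in the example of Duffin and Schaeffer \cite{DS}, the idea is to support $\psi$ on heights whose solution sets overlap heavily. The construction works for all $n\geq2$.

There are primitive vectors $u=(u_0,\uu)\in\Z^{n+1}$, with $h=\|\uu\|\geq1$, for which $h^{n-1}|\pi u|$ is arbitrarily small. We may assume $h\geq2$. Indeed, only finitely many $u$ have $h=1$ and $|\pi u|\leq1$, and none of them has $\pi u=0$, because $\M$ is non-trivial.

Fix a cube $B$ and a large integer $J$. Choose $u$ with $h^{n-1}|\pi u|$ sufficiently small in terms of $B$ and $J$. The implied constants below do not depend on $J$ or $u$. Put
\[
H=4nJh,\quad P=\Big\{\sum_{i=1}^nj_iu_i:j_i\in\Z,\ |j_i|\leq J\Big\},\quad\delta=\frac{H^{1-n}}{\#P}.
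\]
Then $P\subset[-H/4,H/4]$, $\#P\leq(2J+1)^n$ and $\#(P+P)\leq2^n\#P$. By the choice of $u$, we have $J|\tx\cdot\pi u|<\delta$ on $B$. For each integer $a\in[H,2H)$ let $P_a=(a+P)\setminus h\Z$. Let $E_a$ be the set of $\x\in B$ such that $|\tx\cdot\pi v|<\delta$ for some integer vector $v=(p,\q)$ with $\|\q\|\in P_a$.

Let $W$ be the set of $w\in\Z^{n+1}\setminus\Z u$ with $\|w\|\leq CH$, where $C=C(A,B)$ is large. Since $|\pi u|<1$, we have $u_n\neq0$. For $w\in W$, the vector $u_nw-w_nu$ is nonzero and has last coordinate $0$, so its image under $\pi$ is a nonzero integer vector. Thus $h|\pi w|+CH|\pi u|\geq1$, and so $|\pi w|\geq1/(2h)$ by the choice of $u$. For fixed $w_n$, the vector $\pi w$ runs over a translate of $\Z^n$. Hence
\begin{equation}\label{W}
\sum_{w\in W}|\pi w|^{-1}\ll H(h+H^{n-1})\ll H^n.
\end{equation}

Let $\x\in E_a$, with corresponding vector $v$. Changing the sign of $v$ if necessary, we have $q_i\in P_a$ for some $i$. Also $v\notin\Z u$, since $h$ does not divide $\|\q\|$. So the $J$ vectors $w=v+ju$, $0\leq j<J$, lie in $W$ and satisfy
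\[
|\tx\cdot\pi w|<2\delta,\qquad w_i\in a+P+P.
\]
A given $w$ satisfies the second condition, for some $i$, for at most $n2^n\#P$ values of $a$. By \eqref{strip} and \eqref{W},
\[
J\sum_a|E_a|\ll\#P\cdot\delta H^n=H.
\]
On the other hand, $h$ divides $H$, so the average of $\#P_a$ is $(1-1/h)\#P\geq\#P/2$. Hence at least a third of the $H$ values of $a$ have $\#P_a\geq\#P/4$. For one of them,
\[
|E_a|\ll\frac1J\qquad\text{and}\qquad\sum_{k\in P_a}k^{n-1}\delta\geq\frac14\Big(\frac34\Big)^{n-1}.
\]

Carry this out for $B=[-N,N]^{n-1}$, $N=1,2,\dots$. At stage $N$ take $J$ so large that $|E_a|\leq2^{-N}$ and that $P_a$ lies beyond the sets chosen earlier. Let $\psi$ equal the corresponding $\delta$ on each $P_a$, and $0$ elsewhere. Then \eqref{sum} diverges, while $\Le(\M,\psi)$ is null by the Borel--Cantelli lemma.
\end{proof}

\section{Corollary \ref{haus}}\label{sech}

Suppose that the series converges. Then $k^{n-1}\psi(k)\to0$. Since $A$ is of type $n-1$, the numbers $\ep_v=\psi(k)/|\pi v|$ tend to $0$ as $k=\|\q\|\to\infty$. If $\ep_v$ is small and $S_v\neq\emptyset$, then $|\nabla\q|\gg|\pi v|$, so $S_v$ is covered by $O(\ep_v^{1-d})$ balls of radius $\ep_v$. As $|\pi v|\ll k$ on $U_k$, Claim \ref{cl1} gives
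\[
\sum_{v\in U_k}\ep_v^\sigma\ll\Big(\frac{\psi(k)}k\Big)^\sigma\sum_{v\in U_k}\frac k{|\pi v|}\ll k^n\Big(\frac{\psi(k)}k\Big)^\sigma .
\]
Hence the measure is zero.

For divergence we use a special case of the mass transference principle of Allen and Beresnevich \cite[Theorem 1]{AB}. Let $R_j$ be hyperplanes in $\R^d$ and let $0\leq\Upsilon_j\to0$. Suppose that almost every $\x$ in some ball satisfies $\dist(\x,R_j)<\Upsilon_j^\sigma$ infinitely often. Then the set of $\x$ satisfying $\dist(\x,R_j)<\Upsilon_j$ infinitely often has infinite $\mathcal H^{d-1+\sigma}$ measure.

We may assume $\psi\leq1$. Choose $C_2$ with $|\nabla\q|\leq C_2\|\q\|$ for all $\q$. For $\q\in\cQ_k^0$ put
\[
R_v=\{\x:\tx\cdot\pi v=0\},\qquad\Upsilon_v=\frac{\psi(k)}{C_2k}.
\]
Keep only the hyperplanes which meet the ball of radius $2$ about the origin; there are finitely many for each $k$. The proof of Theorem \ref{div}, applied to the function $k\mapsto\frac k4(\psi(k)/(C_2k))^\sigma$, produces solutions with $\q\in\cQ_k^0$, and these have $|\nabla\q|\geq k/4$. So the hypothesis of the principle holds on the unit ball. Since $\dist(\x,R_v)<\Upsilon_v$ implies $|\tx\cdot\pi v|<\psi(k)$, the corollary follows.\qed

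\section{Conclusion and Open Questions}\label{end}

For arbitrary approximating functions, we have characterized the convergence half of the Khintchine--Groshev theorem on all affine subspaces, and both halves on hyperplanes of $\R^n$ with $n\geq3$. One would like to know whether type $n-1$ implies the divergence half on \emph{every} affine subspace of positive dimension. We have not proved this, and two cases remain.

The first is that of lines. For a non-trivial line in $\R^2$ we have shown (a)$\Leftrightarrow$(b) and (c)$\Rightarrow$(a), but not (a)$\Rightarrow$(c). Our second moment argument uses $d\geq2$ throughout.

The second is $2\leq d\leq n/2$, when $\M$ has no rational point and its slope is not of type $n-2$. These subspaces form a null set. For them Claim \ref{cl2} and the estimate for regular pairs remain valid, and only a bound for the singular pairs is missing.

\begin{thebibliography}{BBKM}

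\bibitem[AB]{AB} D.~Allen and V.~Beresnevich, \emph{A mass transference principle for systems of linear forms and its applications}, Compos. Math. 154 (2018), 1014--1047.

\bibitem[B]{B} V.~Beresnevich, \emph{On a theorem of V.~Bernik in the metric theory of Diophantine approximation}, Acta Arith. 117 (2005), 71--80.

\bibitem[BBKM]{BBKM} V.~Beresnevich, V.~Bernik, D.~Kleinbock and G.~A.~Margulis, \emph{Metric Diophantine approximation: the Khintchine--Groshev theorem for nondegenerate manifolds}, Mosc. Math. J. 2 (2002), 203--225.

\bibitem[BGGV]{BGGV} V.~Beresnevich, A.~Ganguly, A.~Ghosh and S.~Velani, \emph{Inhomogeneous dual Diophantine approximation on affine subspaces}, Int. Math. Res. Not. (2020); arXiv:1711.08559.

\bibitem[BV]{BV} V.~Beresnevich and S.~Velani, \emph{Classical metric Diophantine approximation revisited: the Khintchine--Groshev theorem}, Int. Math. Res. Not. (2010), 69--86.

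\bibitem[BKM]{BKM} V.~Bernik, D.~Kleinbock and G.~A.~Margulis, \emph{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Int. Math. Res. Not. (2001), 453--486.

\bibitem[BD]{BD} N.~Budarina and D.~Dickinson, \emph{Diophantine approximation on non-degenerate curves with non-monotonic error function}, Bull. London Math. Soc. 41 (2009), 137--146.

\bibitem[DS]{DS} R.~J.~Duffin and A.~C.~Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.

\bibitem[G1]{G1} A.~Ghosh, \emph{A Khintchine-type theorem for hyperplanes}, J. London Math. Soc. 72 (2005), 293--304.

\bibitem[G2]{G2} A.~Ghosh, \emph{A Khintchine--Groshev theorem for affine hyperplanes}, Int. J. Number Theory 7 (2011), 1045--1064.

\bibitem[G3]{G3} A.~Ghosh, \emph{Diophantine exponents and the Khintchine Groshev theorem}, Monatsh. Math. 163 (2011), 281--299.

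\bibitem[He]{He} M.~Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002), 377--384.

\bibitem[Hu]{Hu} J.-J.~Huang, \emph{Extremal affine subspaces and Khintchine--Jarn\'ik type theorems}, Geom. Funct. Anal. 34 (2024); arXiv:2208.04255.

\bibitem[J]{J} Z.~Jiang, \emph{Affine coordinate subspaces and strong Khintchine convergence}, arXiv:2610.09017.

\bibitem[KM]{KM} W.~Kim and J.~Marklof, \emph{Poissonian pair correlation for directions in multi-dimensional affine lattices, and escape of mass estimates for embedded horospheres}, arXiv:2302.13308.

\bibitem[K]{K} D.~Kleinbock, \emph{Extremal subspaces and their submanifolds}, Geom. Funct. Anal. 13 (2003), 437--466.

\bibitem[S]{S} V.~G.~Sprind\v zuk, \emph{Metric theory of Diophantine approximations}, Winston, Washington, 1979.

\end{thebibliography}
\end{document}
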